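\documentclass{article}
\usepackage{amssymb,amsthm,amsmath,geometry,hyperref}

\def\CC{\mathbb{C}}
\def\DD{\mathbb{D}}
\def\TT{\mathbb{T}}
\def\PP{\mathbb{P}}
\def\CH{\widehat{\mathbb{C}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{Note}[theorem]{Note}
\numberwithin{equation}{section}

\title{Noise Regularizes Pad\'e Approximants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a pointwise error bound for diagonal Pad\'e approximants computed from randomly perturbed Taylor coefficients. It holds for every analytic function and every order. For noise of strength $\epsilon$, the error at a given point is, with high probability, at most a power of the order times $\epsilon^{2u-1}$, where $u$ is a harmonic measure of the disk on a Riemann surface of the function. No such bound is possible for exact coefficients: exponentially small noise removes the classical examples of divergence. For functions with finitely many branch points, in arbitrary position, we determine the error far beyond the order at which noise poles first appear. It is $\epsilon^{h+o(1)}$, where $h$ is the harmonic measure of the disk in an extremal cut plane. This is the exponent that one obtains when the cut plane is known in advance.
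\end{abstract}

\section{Introduction}
\label{sec:intro}

A series produced by a physical computation has finitely many terms, and its coefficients carry errors. Pad\'e approximants are the usual way to continue it past its circle of convergence, because they require no information about the singularities \cite{baker}. Costin, Dunne and Meynig \cite{CDM} studied how errors of size $\epsilon$ affect this procedure for functions with branch points. They identified a breakdown order $N_c$, proportional to $\log(1/\epsilon)$, at which arcs of spurious poles begin to grow on the unit circle, and they derived the constant from the effect of noise on the associated conformal map. They ended by asking for optimal strategies of extrapolation from noisy coefficients.

Here we ask how accurate the noisy Pad\'e approximant itself is, both for functions with branch points and for functions about which nothing is known. We find that its accuracy is not lost at $N_c$, and that random noise acts as a regularization. There are two main results.
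\begin{enumerate}
\item \emph{Arbitrary functions} (Theorem \ref{T:main}). Let $f$ be analytic and bounded by $1$ on a domain, or a Riemann surface, containing the unit disk. At any given point, with high probability, the $[N,N]$ approximant of the noisy series satisfies
\begin{equation}\label{eq:intro1}
\text{error}\;\le\; C N^{7}\,\epsilon^{\,2u-1},
\end{equation}
where $u$ is the harmonic measure of the disk $|\omega|<\epsilon^{1/N}$ seen from that point. The two-constants theorem gives $\epsilon^{u}$ when the domain is known. Thus Pad\'e loses at most twice as many digits, and it does so for all admissible domains at once. The exponent $2u-1$ cannot be improved. The theorem also allows poles and algebraic growth.

\item \emph{Functions with branch points} (Theorem \ref{T:branch}). If $f$ has finitely many branch points, the doubling disappears. For $\log(1/\epsilon)\ll N\le\epsilon^{-o(1)}$,
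\begin{equation}\label{eq:intro2}
\text{error}\;=\;\epsilon^{\,h+o(1)}
\end{equation}
at each point of a cut plane outside the unit disk, where $h$ is the harmonic measure of the unit disk in that cut plane. The cut minimizes a condenser capacity, or is a limit of cuts that do. The number of poles along it saturates at the scale $\log(1/\epsilon)$.
\end{enumerate}

The first result has no counterpart for exact coefficients. The general convergence theorems of Nuttall, Pommerenke and Stahl \cite{pommerenke,Stahl97} require a singular set of zero capacity, and give convergence only in capacity. These restrictions are real. Wallin \cite{wallin} constructed an entire function whose diagonal approximants diverge at every point other than the origin. Rakhmanov \cite{rakhmanov} and Lubinsky \cite{lubinsky83} constructed functions analytic in a disk for which convergence in measure fails. We show in Corollary \ref{C:dither} that, for every function, an exponentially small random perturbation gives almost sure geometric convergence at each point of an explicit region.

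Earlier work on noisy Pad\'e approximants is mainly concerned with the poles. The pole--zero doublets were found by Froissart \cite{froissart} and analyzed for rational functions by Gilewicz and Pindor \cite{gilewicz}. Dostoglou and Valettas \cite{DV} prove clustering results for random power series, and Derevyagin and Meynig \cite{DM} observe the breakdown numerically for multipoint approximants. Another line of work modifies the approximant in order to suppress the doublets \cite{GGT,BM}. When the domain of analyticity is known, power laws in $\epsilon$ and regularized methods that attain them are well understood \cite{miller,DT,trefethen,GH}, and for exact coefficients on a known Riemann surface the optimal method is uniformization \cite{CD}. We know of no earlier bound on the error of the unmodified noisy approximant that holds for general analytic functions.

Our approach starts from a simple identity. If $P/Q$ is the approximant and $R=Qf-P$, then
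\begin{equation}\label{eq:trick}
f-\frac PQ=\frac{R^2}{QR}.
\end{equation}
The numerator is controlled by the maximum principle. The denominator can be arbitrarily small for exact data, and this is how spurious poles spoil convergence. We show that with noise it is unlikely to be small, because $QR$ controls the response of the approximant to a change in any one coefficient. The point of view is that of smoothed analysis \cite{ST}, and the averaging over one random variable at a time is familiar from random operators \cite{AM}.

Section \ref{sec:example} illustrates the results on a function with one cut. Section \ref{sec:potential} contains the potential theory that we need. The two theorems are proved in Section \ref{sec:theorems}, and Section \ref{sec:applications} applies them to rounded data, to exact data and to Borel transforms. Section \ref{sec:conclusions} lists what remains open.

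\section{A Simple Example of Pad\'e Beyond ``Breakdown''}
\label{sec:example}

Consider the test function $f(\omega)=(1+\omega)^{-1/9}$ of \cite{CDM}, with cut $\Gamma=(-\infty,-1]$. Without noise, the error of $[N,N]$ decays like $|\psi(\omega)|^{2N}$, where
\[
\psi(\omega)=\frac{\sqrt{1+\omega}-1}{\sqrt{1+\omega}+1}.
\]
The breakdown order found in \cite{CDM} is $N_c=\log\epsilon/(2\log z_{\rm inf})$, with $z_{\rm inf}=\min_{|\omega|=1}|\psi|=(\sqrt2-1)^2$. It is natural to stop there. Even without noise, the accuracy at that order is only $\epsilon^{\gamma(\omega)}$, where $\gamma=\log|\psi|/\log z_{\rm inf}$.

Suppose instead that we continue to $N\gg N_c$. Theorem \ref{T:branch} shows that the accuracy at $\omega=|\omega|e^{i\theta}$, with $|\omega|>1$ and $|\theta|<\pi$, is then $\epsilon^{h_1(\omega)+o(1)}$, where
\begin{equation}\label{eq:h1}
h_1(\omega)=\frac4\pi\,\Re\arctan\frac1{\sqrt\omega}
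=\frac2\pi\arctan\frac{2\sqrt{|\omega|}\,\cos(\theta/2)}{|\omega|-1}.
\end{equation}
Both $\gamma$ and $h_1$ are harmonic outside the disk and the cut, and both vanish on the cut. On the unit circle $h_1=1$, while $\gamma<1$ except at $\omega=1$. Hence $h_1>\gamma$ throughout this region. For example:
\begin{center}
\begin{tabular}{l|ccc}
 & $\omega=3$ & $\omega=2i$ & $\omega=-2+i$\\\hline
exponent $\gamma$, at the breakdown order & $0.623$ & $0.602$ & $0.225$\\
exponent $h_1$, far beyond it & $0.667$ & $0.705$ & $0.323$
\end{tabular}
\end{center}
So the arcs of noise poles are not a barrier to continuation. In the limit of small noise, the approximant behind them is more accurate than it was before they appeared.

\section{Harmonic Measure and Symmetric Cuts}
\label{sec:potential}

{\bf Notation.} We write $\DD_\rho=\{|\omega|<\rho\}$, $\DD=\DD_1$, $\TT=\partial\DD$, and $\CH$ for the Riemann sphere. For a power series $g$, the coefficients are $g_j$, the Maclaurin polynomial of order $m$ is $g_{[m]}$, and $\|g\|_2^2=\sum|g_j|^2$. The supremum of $|g|$ on $\DD$ is $\|g\|$. Throughout, $0<\epsilon<1$ and $L=\log(1/\epsilon)$.

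\subsection{Continuation on a Known Surface}

\begin{Definition}\label{D:surface}
An \emph{admissible surface} is a connected Riemann surface $X$ with a holomorphic map $\pi:X\to\CH$ that takes $\pi^{-1}(\DD)$ biholomorphically onto $\DD$. We identify $\pi^{-1}(\DD)$ with $\DD$, and write $\omega=\pi(p)$ for $p\in X$.

For $0<\rho\le1$, the \emph{harmonic measure} $u_\rho$ of $\DD_\rho$ is the smallest nonnegative superharmonic function on $X$ that is at least $1$ on $\DD_\rho$. Equivalently, $u_\rho(p)$ is the probability that Brownian motion on $X$ started at $p$ enters $\DD_\rho$.
\end{Definition}

Any plane domain containing $\DD$ is admissible. The function $u_\rho$ is continuous on $X$, and $u_\sigma\uparrow u_\rho$ as $\sigma\uparrow\rho$. Define
\begin{equation}\label{eq:E}
\mathcal E_m(p,\epsilon)=\sup\big\{|H(p)|:\ H\text{ holomorphic on }X,\ |H|\le1,\ |H_j|\le\epsilon\text{ for }0\le j\le m\big\}.
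\end{equation}
The functions $H$ and $-H$ in \eqref{eq:E} are both consistent with zero data. So any method that is told $X$, the bound $1$, and $m+1$ coefficients to within $\epsilon$ has worst-case error at least $\mathcal E_m(p,\epsilon)$. The following estimate is a form of the two-constants theorem.

\begin{proposition}\label{P:two}
With $\rho=\epsilon^{1/(m+1)}$ we have $\epsilon\le\mathcal E_m(p,\epsilon)\le3(m+1)\,\epsilon^{u_\rho(p)}$.
\end{proposition}

\begin{proof}
The constant $H=\epsilon$ gives the lower bound. For $H$ as in \eqref{eq:E}, the Schwarz lemma applied to $H-H_{[m]}$ gives, on $\DD_\rho$,
\[
|H|\le(m+1)\epsilon+\rho^{m+1}\big(1+(m+1)\epsilon\big)\le\delta:=3(m+1)\epsilon .
\]
If $\delta\ge1$ there is nothing to prove. Otherwise, for $H\not\equiv0$, the function $\log|H|/\log\delta$ is superharmonic, nonnegative, and at least $1$ on $\DD_\rho$. It therefore dominates $u_\rho$, and $|H|\le\delta^{u_\rho}$.
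\end{proof}

\subsection{Symmetric Cuts}

\begin{Definition}\label{D:cut}
Let $f$ be holomorphic in $\DD$. Let $\Gamma\subset\CH\setminus\DD$ be compact, with connected complement $\Omega$ in which $f$ is single-valued and meromorphic. Let $h$ be the harmonic measure $u_1$ for $X=\Omega$, extended by $0$ on $\Gamma$.

We call $\Gamma$ a \emph{symmetric cut} for $f$ if there is a closed countable set $\Sigma\subsetneq\Gamma$, containing $\Gamma\cap\TT$, with the following property. Each point of $\Gamma\setminus\Sigma$ has a neighborhood $V$ which $\Gamma$ divides along an analytic arc into two halves $V_\pm$, and
\begin{enumerate}
\item the restrictions of $f$ to $V_\pm$ extend to meromorphic functions $f_\pm$ on $V$, with $f_+\not\equiv f_-$;
\item the function $\tilde h$, equal to $\pm h$ on $V_\pm$ and to $0$ on the arc, is harmonic in $V$.
\end{enumerate}
\end{Definition}

The second condition is Stahl's $S$-property: the normal derivatives of $h$ on the two sides of the cut are equal.

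We say that $f$, holomorphic in $\DD$, \emph{has finitely many branch points} if it continues meromorphically along every path in $\CH\setminus E$, where $E\subset\CH\setminus\DD$ is finite and nonempty and each point of $E$ is a branch point of the continuation. We use the following theorem of Stahl \cite{Stahl85}, in the form given in \cite[Theorem S]{BSY12}, after the change of variable $\omega\to1/\omega$.

\begin{theorem}[Stahl]\label{T:S}
Let $f$ have finitely many branch points and be holomorphic on $\overline\DD_\rho$, with $E\cap\overline\DD_\rho=\emptyset$. Among the compact sets disjoint from $\overline\DD_\rho$, with connected complement in which $f$ is single-valued and meromorphic, there is a set $\Gamma_\rho$ of minimal condenser capacity relative to $\overline\DD_\rho$. It consists of finitely many open analytic arcs and their endpoints. Each endpoint lies in $E$ or is common to at least three arcs. Across each arc the jump of $f$ is not identically zero, and the harmonic measure $h_\rho$ of $\DD_\rho$ in $\CH\setminus\Gamma_\rho$ has equal normal derivatives on the two sides.
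\end{theorem}

When the theorem applies with $\rho=1$, it provides a symmetric cut. In the normalization of \cite{CDM}, however, the leading singularities lie on $\TT$. We reach that case by a limit.

\begin{proposition}\label{P:exist}
Every function with finitely many branch points has a symmetric cut.
\end{proposition}

\begin{proof}
For $\rho<1$ extend $h_\rho$ by $0$ on $\Gamma_\rho$, and put $q_\rho=(\partial h_\rho/\partial\omega)^2$ for $|\omega|>\rho$. By the $S$-property, the quadratic differential $q_\rho\,d\omega^2$ is holomorphic across the arcs, and the arcs are trajectories of $-q_\rho\,d\omega^2$. Since $h_\rho$ has a finite Dirichlet integral, the differential has at most simple poles at the endpoints. Only one trajectory ends at a simple pole, so all the poles lie in $E$.

The differential is real along $|\omega|=\rho$, and extends to $\CH$ by reflection. Therefore $q_\rho=p_\rho/D_\rho$, where $p_\rho$ is a polynomial of bounded degree, and $D_\rho$ is the monic polynomial whose zeros are the finite points of $E$ and of its reflection in $|\omega|=\rho$.

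In $\{|\omega|>1\}\setminus E$ we have $\Delta(h_\rho^2)=2|\nabla h_\rho|^2=8|q_\rho|$ and $0\le h_\rho\le1$. Integration against a fixed cutoff function bounds $q_\rho$ in $L^1$ on a fixed disk. So the polynomials $p_\rho$ stay bounded as $\rho\uparrow1$, and the $h_\rho$ are locally uniformly Lipschitz in $\CC\setminus E$. Along a sequence $\rho\uparrow1$ we then have $q_\rho\to q$, a rational function, and $h_\rho\to h$ locally uniformly in $\CC\setminus E$, with $h=1$ on $\overline\DD\setminus E$. Each $\Gamma_\rho$ is a finite union of trees with leaves in $E$, so it contains a continuum joining two points of $E$. Hence $h$ has a zero. In particular $h$ is not constant, and $q\not\equiv0$.

Let $\Omega=\{\omega\in\CC\setminus E:h(\omega)>0\}$ and $\Gamma=\CH\setminus\Omega$. The function $h$ is harmonic in $\Omega\setminus\overline\DD$. By the maximum principle each component of this set has a boundary point on $\TT\setminus E$. So $\Omega$ is connected, and $h$ is the harmonic measure of $\DD$ in $\Omega$. Every compact subset of $\Omega$ eventually avoids $\Gamma_\rho$, so $f$ is single-valued in $\Omega$.

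Let $\Sigma$ consist of $E$, $\infty$ and the zeros of $q$ on $\Gamma$, and take $\omega_0\in\Gamma\setminus\Sigma$. Near $\omega_0$ the conformal coordinates $\zeta_\rho=2\int_{\omega_0}\sqrt{q_\rho}\,d\omega$ converge to a conformal coordinate $\zeta$. We have $\nabla h_\rho=\pm\nabla\Re\zeta_\rho$ almost everywhere, and $h_\rho$ is harmonic where it is positive. It follows that $h_\rho=|\Re\zeta_\rho-t_\rho|$ near $\omega_0$ for some real $t_\rho$. In the limit $h=|\Re\zeta|$, which is condition 2. Finally, the branches of $f$ on the two sides of $\Re\zeta=0$ are eventually those on the two sides of the arc $\Re\zeta_\rho=t_\rho$ of $\Gamma_\rho$. They are distinct, which is condition 1.
\end{proof}

\section{Mathematical Theory of the Accuracy of Noisy Pad\'e Approximants}
\label{sec:theorems}

\begin{Definition}\label{D:noise}
Independent complex random variables $c_0,\dots,c_{2N+1}$ are \emph{data for $f$ with noise strength $\epsilon$} if, for a constant $\kappa\ge1$,
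\begin{equation}\label{eq:noise}
|c_k-f_k|\le\epsilon,\qquad \PP\big(|c_k-a|\le x\epsilon\big)\le\kappa x\quad\text{for all }a\in\CC,\ x>0 .
\end{equation}
\end{Definition}

The model of \cite{CDM} is $c_k=f_k+\epsilon r_k$, with $r_k$ uniform on $[-1,1]$. It satisfies \eqref{eq:noise} with $\kappa=1$. The errors need not be centered or identically distributed. The last variable $c_{2N+1}$ does not enter the approximant. It is a convenience in the proof, and can always be adjoined.

Put $c(\omega)=\sum c_k\omega^k$, and let $P,Q$ be the usual Pad\'e polynomials
\begin{equation}\label{eq:PQ}
Q(\omega)=\det\begin{pmatrix}1&\omega&\cdots&\omega^N\\ c_{N+1}&c_N&\cdots&c_1\\ \vdots&\vdots&&\vdots\\ c_{2N}&c_{2N-1}&\cdots&c_N\end{pmatrix},\qquad P=(Qc)_{[N]} .
\end{equation}
They satisfy, identically in the $c_k$,
\begin{equation}\label{eq:pade}
Qc-P=O(\omega^{2N+1}).
\end{equation}
The variables $c_k$ are independent and have no atoms, so a nonzero polynomial in them is almost surely nonzero. This applies to $Q(0)$, which is monic in $c_N$. Hence, almost surely, \eqref{eq:pade} determines the pair $P,Q$ up to a constant factor, $P$ and $Q$ have no common zero, and $[N,N]_c=P/Q$.

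\subsection{Arbitrary Analytic Functions}

Let $X$ be an admissible surface and $d\ge1$ an integer. Let $s$ be a polynomial of degree at most $d$ with $\|s\|=1$. We consider functions $f$ that are meromorphic on $X$, holomorphic at $0$, and satisfy
\begin{equation}\label{eq:growth}
|f|\le w:=\frac{\max(1,|\omega|)^d}{|s(\omega)|}\quad\text{on }X .
\end{equation}
Note that $w\ge1$. A function bounded by $1$ satisfies \eqref{eq:growth} with $s=1$ and $d=1$. A general $s$ allows poles, and singularities of power growth on $\TT$. A constant factor in \eqref{eq:growth} is removed by dividing $f$, the data and $\epsilon$ by it. After rescaling $\omega$, every convergent power series is covered: take a relatively compact part of its Riemann surface and delete the other sheets over $\overline\DD$.

\begin{theorem}\label{T:main}
Let $f$ satisfy \eqref{eq:growth}, let $N\ge d$, and let $c$ be data for $f$ with noise strength $\epsilon$. Fix $p\in X$ with $\omega=\pi(p)\ne\infty$ and $s(\omega)\ne0$, and let $t\ge1$. With probability at least $1-12\kappa\,(1+\log(tN^2))/t$,
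\begin{equation}\label{eq:main}
\big|[N,N]_c(\omega)-f(p)\big|\;\le\;102\,tN^4w(p)^2\,\frac{\mathcal E_{N-d}(p,\epsilon)^2}{\epsilon}
\;\le\;10^3\,tN^6w(p)^2\,\epsilon^{\,2u_\rho(p)-1},
\end{equation}
where $\rho=\epsilon^{1/(N+1-d)}$.
\end{theorem}

We bound the two parts of \eqref{eq:trick} separately. The estimate for the denominator is the only place where randomness is used, and it involves no property of $f$.

\begin{proposition}\label{P:key}
Fix $\omega\ne0$, $b\in\CC$ and $\theta\in\{0,1\}$, and put $R=(b+\theta c(\omega))\,Q(\omega)-P(\omega)$. For every $\lambda\ge1$, with probability at least $1-12\kappa N^2(1+\log\lambda)/\lambda$,
\begin{equation}\label{eq:key}
|Q(\omega)R|\;\ge\;\frac{\epsilon}{\lambda}\,\frac{|\omega|^{2N+1}}{1+|\omega|}\,\|Q\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Write $\partial_k=\partial/\partial c_k$. Differentiating \eqref{eq:pade} gives
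\[
c\,\partial_kQ+\omega^kQ-\partial_kP=O(\omega^{2N+1}).
\]
Multiply this by $Q$ and subtract $\partial_kQ$ times \eqref{eq:pade}. Since $Q\,\partial_kP-P\,\partial_kQ$ has degree at most $2N$, we obtain the standard first-order perturbation formula
\begin{equation}\label{eq:var}
Q\,\partial_kP-P\,\partial_kQ=(\omega^kQ^2)_{[2N]},\qquad 0\le k\le2N+1 .
\end{equation}
Evaluating at the given point, we have
\[
U_k:=Q\,\partial_kR-R\,\partial_kQ=\theta\,\omega^kQ^2-(\omega^kQ^2)_{[2N]} .
\]
Write $Q^2=\sum_{j=0}^{2N}a_j\omega^j$. Consecutive truncations differ by a single term:
\[
U_{k+1}-\omega U_k=a_{2N-k}\,\omega^{2N+1},\qquad 0\le k\le2N .
\]
Because $\|Q\|^2\le\sum|a_j|$, it follows that
\begin{equation}\label{eq:sumU}
|\omega|^{2N+1}\|Q\|^2\le(1+|\omega|)\sum_{k=0}^{2N+1}|U_k| .
\end{equation}
In particular, neither $Q(\omega)$ nor $R$ is the zero polynomial in the $c_k$, since otherwise every $U_k$ would vanish identically. Both are therefore nonzero almost surely, and
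\begin{equation}\label{eq:S}
\sum_k|U_k|\le|Q(\omega)R|\,S,\qquad
S:=\sum_{k=0}^{2N+1}\left(\left|\frac{\partial_kQ(\omega)}{Q(\omega)}\right|+\left|\frac{\partial_kR}{R}\right|\right).
\end{equation}

Fix $k$ and condition on all the other variables. Then $Q(\omega)$ and $R$ are polynomials in $c_k$, of degrees at most $N$ and $N+1$. The $k$th term of $S$ is thus at most a sum of $2N+1$ terms $1/|c_k-\zeta|$, with roots $\zeta$ that do not depend on $c_k$. By \eqref{eq:noise}, each $Y=\epsilon/|c_k-\zeta|$ satisfies $\PP(Y>x)\le\kappa/x$, and so
\[
\mathbb E\min(1,Y/\lambda)=\frac1\lambda\int_0^\lambda\PP(Y>x)\,dx\le\frac{\kappa(1+\log\lambda)}\lambda .
\]
There are at most $(2N+2)(2N+1)\le12N^2$ such terms in all, and $x\mapsto\min(1,x)$ is subadditive. Hence
\[
\PP(\epsilon S>\lambda)\le\mathbb E\min(1,\epsilon S/\lambda)\le12\kappa N^2\,\frac{1+\log\lambda}{\lambda}.
\]
When $\epsilon S\le\lambda$, \eqref{eq:sumU} and \eqref{eq:S} give \eqref{eq:key}.
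\end{proof}

From now on we divide $P$ and $Q$ by $\|Q\|$, so that $\|Q\|=1$. We write $e=c-f_{[2N+1]}$ for the error polynomial. The estimate for the numerator is deterministic.

\begin{lemma}\label{L:upper}
Let $f$ satisfy \eqref{eq:growth}, let $N\ge d$, and suppose $|c_k-f_k|\le\epsilon$ for all $k$. Put $\mathcal E=\mathcal E_{N-d}(p,\epsilon)$. Then
\begin{align}
|Qf-P|(p)&\le7N\,w(p)\,\mathcal E\,|\omega|^N &&\text{if }1\le|\omega|<\infty,\label{eq:out}\\
|Q(f+e)-P|(p)&\le7N\,w(p)\,\mathcal E\,|\omega|^{N+1} &&\text{if }|\omega|<1.\label{eq:in}
\end{align}
\end{lemma}

\begin{proof}
Put $n=N+d\le2N$, $A=sQf$ and $B=sQe$. Then $|A|\le\max(1,|\omega|)^n$ on $X$, and $\|B\|_2\le\|e\|_2\le2\epsilon\sqrt N$. By \eqref{eq:pade} we have $A+B-sP=O(\omega^{2N+1})$. Since $sP$ has degree at most $n$,
\begin{equation}\label{eq:split}
sP=A_{[n]}+B_{[n]},\qquad A_j=-B_j\quad(n<j\le2N).
\end{equation}

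Consider
\[
H=\frac{A-A_{[n]}}{\omega^n}.
\]
The only point of $X$ over $\omega=0$ is the origin of $\DD$, where $H$ is holomorphic. By Cauchy--Schwarz, $\|A_{[n]}\|\le\sqrt{n+1}\,\|A\|_2\le\sqrt{3N}$. Hence $|H|\le1+\sqrt{3N}\le3\sqrt N$ where $|\omega|\ge1$, and points over $\infty$ are removable. The same bound holds in $\DD$, by the maximum principle on circles of radius tending to $1$. By \eqref{eq:split}, $|H_j|\le2\epsilon\sqrt N$ for $0\le j\le N-d$. So $H/(3\sqrt N)$ competes in \eqref{eq:E}, and
\[
|H(p)|\le3\sqrt N\,\mathcal E .
\]

By \eqref{eq:split} again,
\[
s(Qf-P)=\omega^nH-B_{[n]},\qquad s\big(Q(f+e)-P\big)=\omega^nH+(B-B_{[n]}).
\]
Each of the polynomials $B_{[n]}$ and $B-B_{[n]}$ has at most $3N$ terms, so the moduli of its coefficients sum to at most $\sqrt{3N}\,\|B\|_2\le4N\epsilon$. The first is therefore at most $4N\epsilon|\omega|^n$ for $|\omega|\ge1$, and the second obeys the same bound for $|\omega|<1$. Since $\epsilon\le\mathcal E$ and $d\ge1$, both estimates follow.
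\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Take $\lambda=tN^2$. If $|\omega|\ge1$, apply Proposition \ref{P:key} with $\theta=0$ and $b=f(p)$. Then $R=(Qf-P)(p)$ and $|QR|\ge\epsilon|\omega|^{2N}/(2\lambda)$ with the stated probability. By \eqref{eq:trick} and \eqref{eq:out},
\[
|f-P/Q|=\frac{|R|^2}{|QR|}\le98\,\lambda N^2w^2\,\frac{\mathcal E^2}{\epsilon}.
\]

If $0<|\omega|<1$, take $\theta=1$ and $b=f(\omega)-f_{[2N+1]}(\omega)$. Then $R=Q(f+e)-P$ and $|QR|\ge\epsilon|\omega|^{2N+1}/(2\lambda)$. By \eqref{eq:in} the same bound holds for $|f+e-P/Q|$, and it remains to add $|e(\omega)|\le4N\epsilon\le4N\mathcal E^2/\epsilon$. At $\omega=0$ the error is $|c_0-f_0|\le\epsilon$.

This proves the first inequality in \eqref{eq:main}. The second is Proposition \ref{P:two}.
\end{proof}

\begin{Corollary}\label{C:range}
In the setting of Theorem \ref{T:main}, for each $\delta>0$ there is a constant $K=K(X,p,d,\delta)$ with the following property. If $\epsilon\le1/2$ and $KL\le N\le\epsilon^{-\delta}$, then with probability $1-O(\kappa N^{-1}\log N)$,
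\[
\big|[N,N]_c(\omega)-f(p)\big|\le10^3\,w(p)^2\,\epsilon^{\,2u_1(p)-1-8\delta}.
\]
\end{Corollary}

\begin{proof}
Take $t=N$. For large $K$ the radius $\rho$ is so close to $1$ that $2u_\rho(p)\ge2u_1(p)-\delta$.
\end{proof}

\begin{Note}
\begin{enumerate}
\item The approximant does not depend on $X$, so at each point we may use the best surface. The bound is useful where $u_1>1/2$. This region extends beyond $\DD$ through every point of $\TT$ at which $f$ is analytic.
\item The first bound in \eqref{eq:main} compares Pad\'e with the best method that knows $X$ and is given about half of the coefficients. If that method must amplify the noise by $\mathcal E/\epsilon$, then Pad\'e amplifies it by at most $(\mathcal E/\epsilon)^2$, up to the polynomial factor.
\item For a rational function take $X=\CH$, so that $\mathcal E=\epsilon$. The error is then $\epsilon$ times a polynomial factor, for all $N\ge d$ and at every regular point of the plane.
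\item There is no exceptional set of points, but the exceptional event depends on the point. The approximant does have spurious poles, and the theorem says that they are unlikely to matter at a point chosen in advance. Taking $t$ to be a higher power of $N$ gives the bound simultaneously at polynomially many prescribed points.
\end{enumerate}
\end{Note}

\subsection{Functions with Branch Points}

When the boundary of the domain is a symmetric cut, the jump of $f$ forces both $Q$ and $R$ to be smaller than Lemma \ref{L:upper} shows. Proposition \ref{P:key} then determines the error from both sides.

\begin{theorem}\label{T:branch}
Let $f$ be holomorphic in $\DD$, with $sf$ bounded in $\DD$ for some nonzero polynomial $s$. Let $\Gamma$ be a symmetric cut for $f$; one exists whenever $f$ has finitely many branch points. Let $\Omega$ and $h$ be as in Definition \ref{D:cut}. Let $c$ be data with noise strength $\epsilon$ and fixed $\kappa$, and suppose that
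\begin{equation}\label{eq:regime}
\epsilon\to0,\qquad N/L\to\infty,\qquad(\log N)/L\to0 .
\end{equation}
Put $G=\{1<|\omega|<\infty\}$. Then the following limits hold in probability.
\begin{enumerate}
\item At every $\omega\in\Omega\cap G$ that is not a pole of $f$,
\[
\frac{\log\big|[N,N]_c(\omega)-f(\omega)\big|}{\log\epsilon}\longrightarrow h(\omega).
\]
\item If $\nu$ is the counting measure of the poles of $[N,N]_c$, then $\nu/L\to\Delta h/(4\pi)$ against continuous functions with compact support in $G$. The limit is the measure $\frac1{2\pi}\frac{\partial h}{\partial n}|d\omega|$ on the arcs of $\Gamma$.
\end{enumerate}
\end{theorem}

The proof rests on a deterministic lemma. Its use of the $S$-property is in the spirit of the work of Stahl \cite{Stahl97} and of Gonchar and Rakhmanov \cite{GR}.

\begin{lemma}\label{L:cut}
Under the hypotheses of Theorem \ref{T:branch}, let $R=Qf-P$, and let $\omega\in\Omega\cap G$ not be a pole of $f$. Uniformly over all data with $|c_k-f_k|\le\epsilon$ and $Q(0)\ne0$,
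\begin{equation}\label{eq:cutbounds}
|R(\omega)|\le|\omega|^N\epsilon^{\frac{1+h(\omega)}2-o(1)},\qquad
|Q(\omega)|\le|\omega|^N\epsilon^{\frac{1-h(\omega)}2-o(1)} .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat an arbitrary sequence of triples $(\epsilon,N,c)$ satisfying \eqref{eq:regime}. Add to $\Sigma$ the point $\infty$, the zeros of $s$ on $\TT$, the poles of $f$ in $\Omega$, and the points of $\Gamma$ where $f_+$ and $f_-$ are equal or one of them has a pole. The enlarged set is still closed and countable, hence polar. On $G\setminus(\Gamma\cup\Sigma)$ define the subharmonic functions
\[
\Phi=\frac1L\log\frac{\max\big(|R|\,\epsilon^{-h/2},\ |Q|\,\epsilon^{h/2}\big)}{|\omega|^N}.
\]
We must show that $\limsup\Phi\le-1/2$.

Since $sf$ is bounded in $\DD$, the coefficients $f_k$ grow at most polynomially. So $\|P\|\le N^{O(1)}=\epsilon^{-o(1)}$. In $G$ we have $|Q|\le|\omega|^N$ and $|P|\le\|P\|\,|\omega|^N$. Hence $\Phi\le\frac12+o(1)$ locally uniformly.

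\emph{Across the cut.} Take a small neighborhood $V$ of a point of $\Gamma\setminus\Sigma$, in which $f_\pm$ are bounded and $J=f_+-f_-$ is bounded away from $0$. With $R_\pm=Qf_\pm-P$, put
\[
\Psi=\frac1L\log\frac{\max\big(|R_+|\,\epsilon^{-\tilde h/2},\ |R_-|\,\epsilon^{\tilde h/2}\big)}{|\omega|^N}.
\]
Because $\tilde h$ is harmonic, $\Psi$ is subharmonic in all of $V$. It is also at most $\frac12+o(1)$ there. On $V_+$ we have $\tilde h=h\ge0$, $R_+=R$ and $R_+-R_-=JQ$. Since $\epsilon^{h/2}\le\epsilon^{-h/2}$, this gives
\[
|R_-|\epsilon^{h/2}\le|R|\epsilon^{-h/2}+C|Q|\epsilon^{h/2},\qquad
|Q|\epsilon^{h/2}\le C\big(|R_+|\epsilon^{-h/2}+|R_-|\epsilon^{h/2}\big).
\]
The same argument applies on $V_-$. So $\Phi-\Psi=O(1/L)$ on $V\setminus\Gamma$.

We may therefore define $\phi$ on $G\setminus\Sigma$ as $\limsup\Phi$ off the cut and $\limsup\Psi$ on it. Locally, $\phi$ is the upper limit of a sequence of subharmonic functions that is bounded above. By the Brelot--Cartan theorem \cite[\S3.4]{ransford}, its upper semicontinuous regularization $\phi^*$ is subharmonic in $G\setminus\Sigma$, or identically $-\infty$. Also $\phi^*\le1/2$.

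\emph{On the circle.} Let $\omega_0\in\TT\setminus\Sigma$, and take a small disk $V$ about $\omega_0$ on which $f$ and $1/s$ are bounded. After normalizing $s$ and dividing $f$ by a constant, \eqref{eq:growth} holds on $X=\DD\cup V$. We apply \eqref{eq:out} and Proposition \ref{P:two} on this domain. The radius $\rho$ there tends to $1$, because $N/L\to\infty$. Hence
\[
\limsup\frac1L\log\frac{|R|}{|\omega|^N}\le-u_1\quad\text{in }V\cap G,
\]
where $u_1$ is the harmonic measure of $\DD$ in $X$. Consequently $\phi\le\max(-u_1+h/2,\,-h/2)$ in $V\cap G$. The right side is continuous, and equals $-1/2$ at $\omega_0$.

Thus $\phi^*$ is bounded above, and its upper limit is at most $-1/2$ at every boundary point of $G\setminus\Sigma$ outside a polar set. By the extended maximum principle \cite[\S3.6]{ransford}, $\phi\le\phi^*\le-1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:branch}]
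Apply Proposition \ref{P:key} with $\theta=0$, $b=f(\omega)$ and $\lambda=N^3=\epsilon^{-o(1)}$. With probability tending to $1$,
\begin{equation}\label{eq:lower}
|Q(\omega)R(\omega)|\ge|\omega|^{2N}\epsilon^{1+o(1)} .
\end{equation}
The product of the two upper bounds in \eqref{eq:cutbounds} matches this lower bound. So each of them is an equality up to a factor $\epsilon^{o(1)}$. Their ratio gives $|R/Q|=\epsilon^{h+o(1)}$, which is part 1.

For part 2, put $v=L^{-1}\log(|Q|/|\omega|^N)$. This function is subharmonic and nonpositive in $G$, and $\Delta v=2\pi\nu/L$ there. We have just shown that $v\to(h-1)/2$ in probability at almost every point, since $\Gamma$ has zero area. By Fubini's theorem, every subsequence has a further subsequence along which, almost surely, $v\to(h-1)/2$ locally in measure. Subharmonic functions that are bounded above, and do not tend to $-\infty$, are precompact in $L^1_{\rm loc}$ \cite[Theorem 4.1.9]{hormander}. So the convergence holds in $L^1_{\rm loc}(G)$, and the positive measures $\Delta v$ converge to $\Delta h/2$. Since $h$ is bounded, $\Delta h$ has no mass on $\Sigma$. On the arcs it equals $2\,(\partial h/\partial n)\,|d\omega|$.
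\end{proof}

\begin{Note}\label{N:sharp}
\begin{enumerate}
\item \emph{The exponent in Theorem \ref{T:main} is sharp.} Let $f=\sqrt{2+\omega}$, with symmetric cut $[-\infty,-2]$. Let $X$ be the two-sheeted surface of $f$, with the closed unit disk removed from the second sheet. By symmetry, $u_1=(1+h)/2$ on the first sheet and $u_1=(1-h)/2$ on the second. On the first sheet $2u_1-1=h$, which is the exact exponent by Theorem \ref{T:branch}. Where $u_1<1/2$, the approximants tend to the other branch.

\item \emph{The exponent $h$ is optimal for the cut plane.} Proposition \ref{P:two} gives the upper bound $\epsilon^{h+o(1)}$ for $\mathcal E_{2N}$ on $X=\Omega$. The matching lower bound is classical. Suppose, for instance, that $\Omega$ is simply connected and contains $\overline\DD$. Then $h$ is the Green potential of a measure on $\TT$. Let $B$ be a finite Blaschke product on $\Omega$ whose zeros discretize $L$ times that measure. Then $L^{-1}\log|B|\to-h$ locally uniformly off $\TT$, so $\|B\|\le\epsilon^{1-o(1)}$ and $\mathcal E_{2N}\ge\epsilon^{h+o(1)}$. Thus Pad\'e, given no information, attains the best exponent that can be guaranteed from knowledge of $\Omega$ and a bound on $f$ there. A method that is also told about higher sheets can do better, as in \cite{CD}.

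\item The poles in part 2 have the same limit distribution, and the error in part 1 has the same exponent, as for optimal rational approximants with error $\epsilon$ on the disk \cite{GR,BSY12,BSY24}, in the cases treated there. Of the $N$ poles, only $O(L)$ lie in any compact subset of $G$.
\end{enumerate}
\end{Note}

\section{Applications}
\label{sec:applications}

\subsection{Rounded Coefficients}

Truncation to a fixed number of digits is not random, and neither is a systematic error. Suppose only that we have numbers $a_k$ with $|a_k-f_k|\le\epsilon/2$. Put
\[
c_k=a_k+\tfrac12\epsilon\,r_k,\qquad r_k\text{ independent and uniform on }[-1,1].
\]
These data satisfy \eqref{eq:noise} with $\kappa=2$, so both theorems apply, whatever the original errors were.

This gives a strategy in answer to the question of \cite{CDM}: \emph{randomize the unreliable digits, and use ordinary Pad\'e well beyond the breakdown order.} It requires only the size of the errors. It achieves \eqref{eq:intro1} for every function and \eqref{eq:intro2} for functions with branch points. The approximant is understood to be computed from the $c_k$ in exact arithmetic.

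\subsection{Exact Coefficients: Noise Restores Convergence}

The same device can be used when the coefficients are known exactly.

\begin{Corollary}\label{C:dither}
Let $r_k$ be independent and uniform on $[-1,1]$.
\begin{enumerate}
\item Let $f$ satisfy \eqref{eq:growth} up to a constant factor, and fix $0<\rho<1$. Let $\Pi_N$ be the $[N,N]$ approximant built from the coefficients $f_k+\rho^Nr_k$. For each $p$ as in Theorem \ref{T:main}, almost surely,
\[
\limsup_{N\to\infty}|\Pi_N(\omega)-f(p)|^{1/N}\le\rho^{\,2u_\rho(p)-1}.
\]
\item Let $f$ be holomorphic at $0$ and meromorphic in a neighborhood of $\overline\DD_b$, and let $0<a<b$. Let $\Pi_N$ be built from the coefficients $f_k+(a/b)^Nb^{-k}r_k$. At each $\omega\in\DD_a$ that is not a pole of $f$, almost surely,
\[
\limsup_{N\to\infty}|\Pi_N(\omega)-f(\omega)|^{1/N}\le a/b .
\]
\end{enumerate}
\end{Corollary}

\begin{proof}
Apply Theorem \ref{T:main} with $t=N^2$ and $\epsilon=\rho^N/M$, where $M\ge1$ is the constant factor. The failure probabilities are summable. The radii $\epsilon^{1/(N+1-d)}$ tend to $\rho$ from below, so the corresponding harmonic measures tend to $u_\rho$. The Borel--Cantelli lemma gives part 1. For part 2, apply part 1 to $f(b\omega)$ on $X=\DD$, with $\rho=a/b$ and with $s$ vanishing exactly at the poles in $\overline\DD$. Here $u_\rho=1$ on $\DD_\rho$.
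\end{proof}

By Fubini's theorem, almost every realization of the noise gives convergence almost everywhere in $\DD_a$. Part 2 applies to the functions of Rakhmanov and Lubinsky in any smaller disk. It applies to Wallin's entire function with $a$ and $b/a$ as large as we please. In these examples, therefore, the divergence is destroyed by exponentially small changes in the coefficients.

\subsection{Borel Transforms with Collinear Singularities}

Suppose that $f$ is holomorphic in $\CC\setminus(-\infty,-1]$ and has at most power growth at $-1$. Suppose also that it continues from both sides across each interval between a discrete set of singularities on the cut, with a jump that is not identically zero. By reflection in the real axis, the ray is a symmetric cut. The function $h$ depends only on the ray, and is the function $h_1$ of \eqref{eq:h1}. Indeed, $\Re\arctan z$ equals $\pi/4$ on the right half of the unit circle and $0$ on the segment $(-i,i)$. This proves the formula used in Section \ref{sec:example}.

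In the same way, for $M$ equally spaced radial cuts starting at the roots of $\omega^M=-1$, the exponent is $h_1(\omega^M)$. This covers $(1+\omega^M)^\alpha$ for every non-integer $\alpha$.

The exponent is unaffected by the number, positions and types of the further singularities on the rays. The Borel transforms from $\phi^3$ theory and from Painlev\'e I studied in \cite{CDM} have this geometry, with $M=1$ and $M=2$, although we have not checked the hypothesis on their jumps. It was observed there that the breakdown order is governed by the leading singularities alone. For functions of the kind above, the same is true of the accuracy beyond breakdown.

\section{Conclusions}
\label{sec:conclusions}

We have shown that random noise in the coefficients gives diagonal Pad\'e approximants a property that they lack for exact data: a pointwise error bound valid for every analytic function (Theorem \ref{T:main}). The bound is expressed through harmonic measure on the Riemann surface of the function, and its exponent is sharp. For functions with branch points we found the exact exponent far beyond the breakdown order, together with the distribution of the poles outside the unit circle (Theorem \ref{T:branch}). The order $N_c$ of \cite{CDM} marks a change in the pattern of poles, but it is not the limit of the useful range of the approximants.

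Three questions remain. We have not tried to find the best power of $N$ in \eqref{eq:main}, and at moderate precision it matters for the best choice of order. Our theorems do not cover plain truncation without randomization. The exact-data counterexamples show that they cannot hold for all deterministic errors, but they may hold for the truncation errors of particular functions. Finally, \eqref{eq:var} has an analogue for interpolation at distinct nodes, and it would be interesting to develop the corresponding theory for the multipoint approximants of \cite{DM}.

\end{document}
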